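\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\tK{\widetilde K}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Segregated solutions beyond the flatness condition]{Segregated Solutions to Critical Elliptic Systems in High Dimensions: Beyond the Flatness Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the competitive system
\[
-\Delta u_i=K_i(|y|)u_i^{2^*-1}+\beta u_i^{2^*/2-1}u_{3-i}^{2^*/2}\quad\text{in }\R^N,\qquad i=1,2,
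\]
with $N\ge5$ and $\beta<0$. Gao, Guo and Zhang found infinitely many segregated solutions when $K_1$ and $K_2$ have local maxima at different radii with a common order of flatness $m\in[2,N-2)$. We prove that no flatness condition is needed if $K_2'\neq0$ at a strict local extremum of $K_1$. The solutions consist of clusters in which bubbles of the two components are pressed against each other by the potentials. For solutions concentrating on two separated polygons we find the exact range: if the maxima have orders $m_1$ and $m_2$, at equal or different radii, such solutions exist if and only if $\min\{m_1,m_2\}<N-2$. At a common maximum of common order $m$ we obtain solutions for $m<N(N-2)/2$. All these solutions have dead cores.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Critical systems; Segregated solutions; Flatness condition; Local Pohozaev identities; Dead cores.

\section{Introduction}

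This paper is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=K_1(|y|)u_1^{2^*-1}+\beta u_1^{\frac{2^*}2-1}u_2^{\frac{2^*}2},&y\in\R^N,\\[1mm]
-\Delta u_2=K_2(|y|)u_2^{2^*-1}+\beta u_2^{\frac{2^*}2-1}u_1^{\frac{2^*}2},&y\in\R^N,\\[1mm]
u_1,u_2\ge0,\quad u_1,u_2\in C_0(\R^N)\cap D^{1,2}(\R^N),
\end{cases}
\end{equation}
where $N\ge5$, $2^*=\frac{2N}{N-2}$, $\beta<0$, and $K_1,K_2$ are positive, bounded and continuous. Systems of this form describe standing waves of two interacting light beams or condensates, and a negative $\beta$ models repulsion. We call a solution \emph{segregated} if each component vanishes near the peaks of the other.

Segregated solutions with many peaks were constructed in \cite{PW} for a subcritical system and in \cite{CPV} for a critical one with trapping potentials. For constant $K_i$, solutions of \eqref{sys} were found variationally in \cite{CP}. Solutions made of one bubble and a ring of bubbles were obtained in \cite{CMP} for $N=4$, and in \cite{CDMP,GGZ2} for $N\ge5$.

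With one component, \eqref{sys} is the prescribed scalar curvature equation $-\Delta u=Ku^{2^*-1}$. Wei and Yan \cite{WY} showed that it has infinitely many solutions if $K$ is radial and has a local maximum of order $m\in[2,N-2)$ at a positive radius. Ji and Pu \cite{JP} recently constructed a potential, maximal on a sphere with order $m=N-2$, for which there are only finitely many. So for one equation the flatness condition is essential.

The closest earlier work is that of Gao, Guo and Zhang \cite{GGZ}. They proved that \eqref{sys} has infinitely many segregated solutions if
\begin{equation}\label{old}
K_i(r)=1-c_i|r-r_i|^m+O(|r-r_i|^{m+\theta_i}),\qquad r_1\ne r_2,\quad 2\le m<N-2,
\end{equation}
with $r_i,c_i,\theta_i>0$. In that setting each component is close to a Wei--Yan solution. We show that the competition produces solutions far outside this range. We work under one of the following assumptions, in which all radii are positive and $r_1=r_2$ is allowed.

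\smallskip
\noindent$(\mathbb K_1)$ $K_1$ has a strict local maximum or minimum at $r_1$, both potentials are $C^1$ near $r_1$, and $K_2'(r_1)\ne0$.

\smallskip
\noindent$(\mathbb K_2)$ For $i=1,2$, $K_i$ is $C^1$ near $r_i$ and $(r-r_i)K_i'(r)<0$ for $r\ne r_i$ near $r_i$. Moreover, $|r-r_1|^{3-N}|K_1'(r)|\to\infty$ as $r\to r_1$.

\smallskip
\noindent$(\mathbb K_3)$ Both potentials are $C^1$ near $r_*$, and there $(r_*-r)K_i'(r)\asymp|r-r_*|^m$ with $1<m<\frac{N(N-2)}2$.

\smallskip
\noindent$(\mathbb K_4)$ $K_i(r)=K_i(r_i)-(c_i+o(1))|r-r_i|^m$ as $r\to r_i$, with $c_i>0$ and $0<m<N-2$.

\smallskip
\noindent Here $f\asymp g$ means $cg\le f\le Cg$ with positive constants $c,C$. Assumption $(\mathbb K_1)$ involves no flatness. In $(\mathbb K_2)$ the maximum of $K_2$ may be infinitely flat. Assumption $(\mathbb K_4)$ contains \eqref{old}.

\begin{Thm}\label{th1}
Let $N\ge5$ and $\beta<0$, and assume one of $(\mathbb K_1)$--$(\mathbb K_4)$. Then for every sufficiently large integer $k$, system \eqref{sys} has a non-radial segregated solution $(u_{1,k},u_{2,k})$, and
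\[
\lim_{k\to\infty}\max_{\R^N}u_{1,k}=\lim_{k\to\infty}\max_{\R^N}u_{2,k}=+\infty .
\]
\end{Thm}

The case $(\mathbb K_1)$ has the following consequence.

\begin{Cor}
Suppose that each $K_i\in C^1(0,\infty)$ has exactly one critical point, a maximum, and that the two maxima lie at different radii. Then \eqref{sys} has infinitely many segregated solutions, however flat the maxima are.
\end{Cor}

To describe the solutions, put $p=2^*$, $q=\frac N{N-2}$, $b=-\beta$ and $\tK_i(y)=K_i(|y|/k)$. Throughout, $\{i,l\}=\{1,2\}$. The scaling $u\mapsto k^{-\frac{N-2}2}u(\cdot/k)$ turns \eqref{sys} into
\begin{equation}\label{sc}
-\Delta u_i=\tK_iu_i^{p-1}-b\,u_i^{q-1}u_l^q,\qquad i=1,2 .
\end{equation}
Fix an integer $n\ge1$. Let $\mathcal G$ be the group generated by the rotation through $2\pi/k$ in the $(y_1,y_2)$-plane, the rotation through $2\pi/n$ in the $(y_3,y_4)$-plane, the reflections $y_j\mapsto-y_j$ for $j=2,4,5,\dots,N$, and, if $n=1$, the reflection $y_3\mapsto-y_3$. A \emph{configuration} consists of two scales $\e_1,\e_2>0$ and two points $x_1,x_2$. We write $t_i=|x_i|/k$ and call the points of the orbit $\cO_i=\mathcal Gx_i$ the \emph{centers} of $u_i$. We use two types of configurations.

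\smallskip
\noindent\emph{Type I (separated polygons).} Here $n=1$, $x_1=kt_1e_1$ and $x_2=kt_2(\cos\frac\pi k,\sin\frac\pi k,0,\dots,0)$. If $|t_1-t_2|$ is bounded away from zero, we also allow $x_2=kt_2e_1$, as in \cite{GGZ}. We set $D=1$.

\smallskip
\noindent\emph{Type II (clusters).} Here $x_2=kt_2e_1$ and $x_1=x_2+D(\pm\cos\alpha\,e_1+\sin\alpha\,e_3)$ with $D>0$ small. Either $n=1$ and $\alpha=0$, or $n\ge2$ and $\alpha\in[\frac\pi6,\frac\pi3]$. Thus each center of $u_2$ faces $n$ centers of $u_1$ at distance $D$.

\smallskip
\noindent Set $\theta=\max\{\e_1,\e_2\}/D$, $d_i=\dist(\cdot,\cO_i)$, $\sigma=\min_i(\e_i+d_i)$, and
\[
U_{x,\e}(y)=(N(N-2))^{\frac{N-2}4}\Big(\frac{\e}{\e^2+|y-x|^2}\Big)^{\frac{N-2}2},\qquad
U_i=K_i(t_i)^{-\frac{N-2}4}\sum_{x\in\cO_i}U_{x,\e_i}.
\]
Theorem \ref{th1} follows from the next two results.

\begin{Thm}\label{th2}
Under the assumptions of Theorem \ref{th1}, for large $k$ there are a configuration, with $\theta\to0$ as $k\to\infty$, and a $\mathcal G$-invariant solution of \eqref{sc} in $D^{1,2}(\R^N)$ such that, uniformly in $\R^N$,
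\[
0\le u_i\le(1+o(1))U_i,\qquad |u_i-U_i|\le o(1)(U_1+U_2).
\]
\begin{enumerate}
\item[(i)] Under $(\mathbb K_1)$ the configuration is of type II, $n$ is any fixed large integer, $\alpha\to\frac\pi4$ and $D=k^{-4/(N^2-2N-4)+o(1)}$. The limit points of $t_1$ and $t_2$ are critical points of $nK_1^{-\frac{N-2}2}+K_2^{-\frac{N-2}2}$ at which $K_1'K_2'<0$.
\item[(ii)] Under $(\mathbb K_3)$ it is of type II with $n=1$, and $t_i\to r_*$.
\item[(iii)] Under $(\mathbb K_2)$ or $(\mathbb K_4)$ it is of type I, and $t_i\to r_i$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{th3}
There is $c>0$ such that for large $k$ the solutions of Theorem \ref{th2} satisfy
\[
u_l(y)=0\quad\text{whenever}\quad U_l(y)^{2-q}\le c\,\sigma(y)^2U_i(y)^q .
\]
In particular, $u_l$ vanishes around each center of $u_i$ in a ball whose radius is comparable to $\min\{D,(\e_i^{N/2}U_l(x_i)^{q-2})^{1/(N-2)}\}$. The ratio of this radius to $\e_i$ tends to infinity.
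\end{Thm}

For separated polygons, the condition on $K_1$ in $(\mathbb K_2)$ cannot be relaxed. We call $K_i$ \emph{flat at $r_i$} if it is $C^1$ near $r_i$, $K_i'$ does not change sign on either side of $r_i$, and $K_i'(r)=O(|r-r_i|^{N-3})$.

\begin{Thm}\label{th4}
Let $N\ge5$ and $\beta<0$. For a sequence $k\to\infty$, consider configurations of type I with $t_j\to r_j>0$ and $\theta\to0$, and solutions of \eqref{sc} such that, for $j=1,2$,
\[
0\le u_j\le CU_j,\qquad u_j/U_j\to1\ \text{uniformly on }\{d_j\le R\e_j\}\text{ for every }R.
\]
If $K_i$ is flat at $r_i$, then $\e_i/\e_l\to0$. Hence no such sequence exists if both potentials are flat.
\end{Thm}

In particular, if $(r_i-r)K_i'(r)\asymp|r-r_i|^{m_i}$ with $m_i>1$, solutions of this form exist if and only if $\min\{m_1,m_2\}<N-2$. One case is not settled: both maxima are flat and $K_2'(r_1)=K_1'(r_2)=0$. There we have only $(\mathbb K_3)$, and we do not know whether its bound on $m$ is optimal.

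The mechanism is as follows. Bubbles of one component attract each other, and something must balance this attraction. In \cite{WY,GGZ} the potential does it, which requires $m<N-2$. Under $(\mathbb K_2)$, the coupling does it for the second component. Under $(\mathbb K_1)$ and $(\mathbb K_3)$, the potentials push the components against each other until the coupling is strong enough to do it for both. The balance of attraction against coupling is known for constant coefficients \cite{CMP,CDMP,GGZ2}. Clusters held in place by a potential are familiar from semiclassical problems, see for instance \cite{KW}.

Since $q-1<1$, the coupling is not Lipschitz. That continuity and a topological argument suffice for the reduction was observed in \cite{CDMP}. We truncate the nonlinearities, in the spirit of \cite{DF}, and find the correction and the parameters together by Schauder's theorem. As in \cite{PWW}, local Pohozaev identities replace the reduced energy. Conformal invariance allows us to evaluate the coupling terms in these identities without knowing the shape of the dead cores.

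Section \ref{sec2} contains the linear theory. In Section \ref{sec3} we carry out the reduction and prove the pointwise estimates. Section \ref{sec4} treats the Pohozaev identities, and Section \ref{sec5} completes the proofs. Some basic estimates are proved in the Appendix.

\section{Preliminaries}\label{sec2}

From now on $t_1,t_2$ stay in a compact subset of $(0,\infty)$, and $\theta\le\theta_k$ for a given sequence $\theta_k\to0$. Unless stated otherwise, constants do not depend on $k$ or on the configuration, and $o(1)\to0$ as $k\to\infty$, uniformly in the configuration. No lower bound on $\e_i$ or $\e_i/\e_l$ is assumed. Distinct centers are at distance at least $cD$.

Let $\mathbb H$ be the space of $\mathcal G$-invariant functions in $D^{1,2}(\R^N)$, and put
\[
\|\varphi\|^2=\frac1k\int|\nabla\varphi|^2,\qquad \|h\|_*=\sup_{\|\phi\|\le1}\frac1k\int h\phi .
\]
Write $\Gamma=(-\Delta)^{-1}$, $w_i=1+d_i/\e_i$ and $\Phi_i=w_i^{1/3}U_i^{p-1}$. The sets $\{w_i\le R\}$, with $R$ fixed, are the \emph{cores} of $u_i$.

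\begin{Lem}\label{basic}
The following estimates hold.
\begin{enumerate}
\item[(a)] $U_i\asymp\e_i^{\frac{N-2}2}(\e_i+d_i)^{2-N}\min\{1+d_i,k\}$ and $U_i^{p-2}\le C\e_i^{-2}w_i^{-8/3}$.
\item[(b)] $\int d_i^{-2}\varphi^2\le C\int|\nabla\varphi|^2$ for $\varphi\in D^{1,2}(\R^N)$.
\item[(c)] $\Phi_i\le C(\e_i+d_i)^{-2}U_i$, $\ \Gamma\Phi_i\le CU_i$ and $\|\Phi_i\|_*\le C$.
\item[(d)] $U_l=o(U_i)$ on the cores of $u_i$, and $U_i^{q-1}U_l^q\le C\theta^{1/6}(\Phi_1+\Phi_2)$ in $\R^N$.
\end{enumerate}
\end{Lem}

The proof is in the Appendix. By (a) and (b),
\begin{equation}\label{tail}
\frac1k\int_{\{w_i>R\}}U_i^{p-2}|\varphi\phi|\le CR^{-2/3}\|\varphi\|\|\phi\|.
\end{equation}
By the definition of $\Phi_i$,
\begin{equation}\label{small}
\text{if }|h|\le CU_i^{p-1}\text{ in $\R^N$ and }h=o(U_i^{p-1})\text{ on each core, then }|h|\le o(1)\Phi_i .
\end{equation}

For a function $v$ put $\hat v(z)=\e_i^{(N-2)/2}v(x_i+\e_iz)$. Let $\{v_j\}_{j\ge1}$ be an orthonormal basis of the subspace fixed by the stabilizer of $x_i$. It is $\{e_1,e_3\}$ if $i=1$ and $n\ge2$, and $\{x_i/|x_i|\}$ otherwise. Set
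\[
Z_0=z\cdot\nabla U_{0,1}+\tfrac{N-2}2U_{0,1},\qquad Z_j=v_j\cdot\nabla U_{0,1}.
\]
Fix a nonzero radial $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$. Let $Y_{i,j}$ be the $\mathcal G$-invariant function that equals $\e_i^{-\frac{N+2}2}(\zeta Z_j)(\frac{y-x_i}{\e_i})$ near $x_i$ and vanishes in $\{d_i\ge\e_i\}$. Define
\[
E_i=\Big\{\varphi\in\mathbb H:\int Y_{i,j}\varphi=0\text{ for all }j\Big\},\qquad L_i=-\Delta-(p-1)K_i(t_i)U_i^{p-2}.
\]

\begin{Lem}\label{lin}
For large $k$ and $h\in\mathbb H^*$, the problem $L_i\varphi=h+\sum_jc_jY_{i,j}$, $\varphi\in E_i$, has a unique solution $(\varphi,c)$. It depends continuously on $h$ and the configuration, and $\|\varphi\|+|c|\le C\|h\|_*$.
\end{Lem}

\begin{proof}
The map $(\varphi,c)\mapsto(L_i\varphi-\sum c_jY_{i,j},(\int Y_{i,j}\varphi)_j)$ is a compact perturbation of an isomorphism and depends continuously on the configuration. So it is enough to prove the estimate.

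Suppose that $\|\varphi\|+|c|=1$ and $\|h\|_*\to0$ along a sequence $k\to\infty$. By Lemma \ref{basic}(b), a subsequence of $\hat\varphi$ converges weakly in $H^1_{\rm loc}$ to some $\phi\in D^{1,2}(\R^N)$, and
\[
-\Delta\phi-(p-1)U_{0,1}^{p-2}\phi=\sum_j(\lim c_j)\zeta Z_j .
\]
The matrix $(\int\zeta Z_jZ_{j'})$ is diagonal and positive, so testing with $Z_j$ gives $c\to0$. The kernel of the operator on the left is spanned by $Z_0$ and the first derivatives of $U_{0,1}$ \cite{Rey,BE}. By symmetry, $\phi$ is a combination of the $Z_j$. Since $\int\zeta Z_j\phi=0$, we get $\phi=0$. Rellich's theorem and \eqref{tail} now give $\frac1k\int U_i^{p-2}\varphi^2\to0$. Testing the equation with $\varphi$ yields $\|\varphi\|\to0$, a contradiction.
\end{proof}

\section{Reduction}\label{sec3}

\subsection{The Truncated Problem}
Put $[u_i]=\min\{u_i^+,2U_i\}$. We look for $u_i=U_i+\varphi_i$ with $\varphi_i\in E_i$, and for constants $c_i=(c_{i,j})_j$, such that
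\begin{equation}\label{proj}
-\Delta u_i=\tK_i[u_i]^{p-1}-b[u_i]^{q-1}[u_l]^q+\sum_jc_{i,j}Y_{i,j},\qquad i=1,2.
\end{equation}

\begin{Prop}\label{fix}
There is a sequence $\tau_k\to0$ with the following property for large $k$. Let $\xi\in\prod_\nu[a_\nu,b_\nu]$ parametrize continuously a family of configurations, and let $S_\nu$ be continuous real functions of $(\xi,\varphi_1,\varphi_2,c_1,c_2)$. Then for some $\xi$ there is a solution of \eqref{proj} with $\|\varphi_i\|+|c_i|\le\tau_k$ such that, for each $\nu$,
\[
S_\nu\ge0\ \text{ if }\xi_\nu<b_\nu,\qquad S_\nu\le0\ \text{ if }\xi_\nu>a_\nu .
\]
\end{Prop}

\begin{proof}
Write \eqref{proj} as $L_i\varphi_i=h_i+\sum_jc_{i,j}Y_{i,j}$, where
\begin{align*}
h_i&=(\tK_i-K_i(t_i))[u_i]^{p-1}+\big(K_i(t_i)U_i^{p-1}+\Delta U_i\big)-b[u_i]^{q-1}[u_l]^q+K_i(t_i)R_i,\\
R_i&=[u_i]^{p-1}-U_i^{p-1}-(p-1)U_i^{p-2}\varphi_i .
\end{align*}
By \eqref{small} and Lemma \ref{basic}(c),(d), the first three terms are $o(1)$ in $\|\cdot\|_*$, uniformly in $\varphi_1,\varphi_2$. Moreover, $|R_i|\le CU_i^{p-2}|\varphi_i|\min\{1,|\varphi_i|/U_i\}$. On $\{w_i\le R\}$ we bound the minimum by $(|\varphi_i|/U_i)^{q-1}$ and use Sobolev's inequality on each ball. Elsewhere we use \eqref{tail}. This gives
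\[
\|h_i\|_*\le o(1)+C_R\|\varphi_i\|^q+CR^{-2/3}\|\varphi_i\| .
\]
Let $(\bar\varphi_i,c_i)$ be the solution given by Lemma \ref{lin} for $h=h_i$. For each small $\tau>0$ and all large $k$, the bound $\|\varphi_i\|\le\tau$ implies $\|\bar\varphi_i\|+|c_i|\le\tau$. By a diagonal argument we may take $\tau=\tau_k\to0$.

Let $\Pi$ be the nearest-point projection onto the box. The map
\[
(\xi,\varphi_1,\varphi_2)\mapsto\big(\Pi(\xi-S),\bar\varphi_1,\bar\varphi_2\big)
\]
sends the product of the box and two closed balls of radius $\tau_k$ in $\mathbb H$ into itself. It is continuous and compact: by Rellich's theorem, dominated convergence and \eqref{tail}, $h_i$ converges strongly when $\xi$ converges and $\varphi_1,\varphi_2$ converge weakly. Schauder's theorem gives a fixed point. The identity $\xi=\Pi(\xi-S)$ implies the stated inequalities.
\end{proof}

We say that $S_\nu$ \emph{controls} $\xi_\nu$ if, for such a solution, $\xi_\nu=a_\nu$ would imply $S_\nu<0$ and $\xi_\nu=b_\nu$ would imply $S_\nu>0$. In that case $S_\nu=0$. This is a form of Miranda's argument. When we check that one function controls its parameter, we may use the equations already obtained from the others.

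\subsection{Pointwise Estimates}
In the rest of the paper, $(u_1,u_2)$ is either a solution of \eqref{proj} with $\|\varphi_i\|+|c_i|\le\tau_k$, or a solution as in Theorem \ref{th4}, in which case $c_i=0$.

\begin{Lem}\label{point}
We have $\hat u_i-K_i(t_i)^{-\frac{N-2}4}U_{0,1}\to0$ in $C^1_{\rm loc}$ and $0\le u_i\le(1+o(1))U_i$. In particular $[u_i]=u_i$. With $g_i=bu_i^{q-1}u_l^q$ and $V_i=u_i+\Gamma g_i$,
\begin{align}
|V_i-U_i|+(\e_i+d_i)|\nabla(V_i-U_i)|&\le o(1)U_i,\label{pV}\\
\sigma^2g_i+\Gamma g_i+\sigma|\nabla\Gamma g_i|&\le C\theta^{1/6}(U_1+U_2).\label{pg}
\end{align}
\end{Lem}

\begin{proof}
We treat solutions of \eqref{proj}. In the other case the proof is the same, without truncations. By Lemma \ref{basic}(d), $\Delta\hat u_i$ is locally bounded. Since $\hat\varphi_i\to0$ in $L^2_{\rm loc}$, the first claim follows from elliptic estimates. Thus $u_i>0$ on the support of $Y_{i,j}$, and testing \eqref{proj} with $u_i^-$ gives $u_i\ge0$.

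For the moment, define $g_i$ with the truncations. Then
\[
-\Delta(V_i-U_i)=\tK_i[u_i]^{p-1}+\Delta U_i+\sum_jc_{i,j}Y_{i,j}.
\]
By \eqref{small}, this is at most $o(1)\Phi_i$ in absolute value. Lemma \ref{basic}(c) and the interior gradient estimate on balls of radius $(\e_i+d_i)/2$ give \eqref{pV}. Hence $u_i\le V_i\le(1+o(1))U_i$. Finally, $g_i\le C\theta^{1/6}(\Phi_1+\Phi_2)$, and \eqref{pg} follows in the same way on balls of radius $\sigma/2$.
\end{proof}

\subsection{Dead Cores}
The next proof uses a standard barrier for sublinear absorption, see \cite{PS}.

\begin{Lem}\label{dead}
If $c_1=c_2=0$, the conclusions of Theorem \ref{th3} hold.
\end{Lem}

\begin{proof}
Let $U_l^{2-q}\le c\sigma^2U_i^q$ at $y_0$, and put $\sigma_0=\sigma(y_0)$. On $B=B_{\sigma_0/2}(y_0)$, each $U_j$ is comparable to $U_j(y_0)$. Since $\sigma^2U_i^{p-2}\le C$, we have $U_l^{2-q}\le CcU_i^{2-q}$ in $B$. If $c$ is small, Lemma \ref{point} gives $u_i\ge U_i/2$ and $\tK_lu_l^q\le\frac b2u_i^q$ in $B$. Therefore
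\[
\Delta u_l\ge c'U_i(y_0)^qu_l^{q-1}\quad\text{in }B,
\]
with $c'$ independent of $c$. Choose $M=CU_l(y_0)\ge\sup_Bu_l$ and let $\bar u=M(2|y-y_0|/\sigma_0)^{2/(2-q)}$. For small $c$,
\[
\Delta\bar u=CM^{2-q}\sigma_0^{-2}\bar u^{q-1}\le c'U_i(y_0)^q\bar u^{q-1}.
\]
By comparison $u_l\le\bar u$ in $B$, so $u_l(y_0)=0$.

On $B_{cD}(x_i)$ we have $U_l\asymp U_l(x_i)$ and $\sigma^2U_i^q\asymp\e_i^{N/2}(\e_i+d_i)^{2-N}$, which gives the stated radius. Since $U_l(x_i)\le C\e_l^{(N-2)/2}D^{2-N}$, this radius is at least $c\,\theta^{-\frac{N-4}{N-2}}\e_i$.
\end{proof}

\section{Local Pohozaev Identities}\label{sec4}

For a conformal Killing field $X$, put $\cD_Xv=X\cdot\nabla v+\frac{N-2}{2N}(\dv X)v$. A direct computation gives
\begin{equation}\label{poh}
\Delta v\,\cD_Xv=\dv B_X(v),\qquad B_X(v)=\cD_Xv\,\nabla v-\tfrac12|\nabla v|^2X-\tfrac{N-2}{4N}v^2\nabla\dv X .
\end{equation}
Integrating over large balls, we obtain
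\begin{equation}\label{conf}
\int f\,\cD_X(\Gamma f)=0\qquad\text{for bounded $f$ with compact support.}
\end{equation}
We also have $u_i^{p-1}\cD_Xu_i=\frac1p\dv(u_i^pX)$ and $g_1\cD_Xu_1+g_2\cD_Xu_2=\frac bq\dv(u_1^qu_2^qX)$.

Define
\[
P_i(X)=\sum_jc_{i,j}\int_{B_{\e_i}(x_i)}Y_{i,j}\,\cD_Xu_i .
\]
This is linear in $X$ and continuous in $(\xi,\varphi_i,c_i)$. By Lemma \ref{point},
\begin{equation}\label{mat}
\big(P_i(y-x_i),\,(\e_iP_i(v_j))_{j\ge1}\big)=K_i(t_i)^{-\frac{N-2}4}(\mathsf A+o(1))c_i,
\end{equation}
where $\mathsf A=(\int\zeta Z_jZ_{j'})$ is invertible.

Fix a radial nonincreasing $\chi_0\in C_c^\infty(B_1)$ with $\chi_0=1$ on $B_{1/2}$, and a small constant $s>0$. We use cut-offs $\chi=\chi_0(\frac{y-x}{s\rho})$ of two kinds. The \emph{local cut-off at $x_i$} has $x=x_i$ and $\rho=D$. In type II, the \emph{cluster cut-off} has $x=x_2$ and $\rho=1$. All fields $X$ below satisfy $|X|+\rho|\nabla X|+\rho^2|\nabla^2X|\le C\rho$ on $\supp\chi$.

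Let $n_i$ be the number of centers of $u_i$ in $\supp\chi$. If $n_i>1$, we take $X$ invariant under the rotations of the $(y_3,y_4)$-plane. Testing \eqref{proj} with $\chi\cD_Xu_i$ gives
\begin{equation}\label{id}
n_iP_i(X)=Q_i(X)+M_i(X)+T_i(X),
\end{equation}
where
\begin{gather*}
Q_i(X)=\int\nabla\chi\cdot\Big(B_X(u_i)+\tfrac1p\tK_iu_i^pX\Big),\qquad T_i(X)=\int\chi g_i\cD_Xu_i,\\
M_i(X)=-\frac1p\int\tK_i\dv(\chi u_i^pX).
\end{gather*}
If $K_i$ is $C^1$, then $M_i(X)=\frac1p\int\chi u_i^pX\cdot\nabla\tK_i$. The left side of \eqref{id} does not depend on the cut-off, apart from the factor $n_i$.

\begin{Lem}\label{bdry}
\begin{enumerate}
\item[(i)] We have
\[
|Q_i(X)|\le C(\e_i/\rho)^{N-2},\qquad |T_1(X)+T_2(X)|\le C\int_{\supp\nabla\chi}u_1^qu_2^q\le C(\e_i/\rho)^{N-2}.
\]
\item[(ii)] Suppose that $n_i=1$, $\dist(x_i,\cO_i\setminus\{x_i\})\asymp\rho$, and $\Gamma g_i+\rho|\nabla\Gamma g_i|=o(U_i)$ on $\supp\nabla\chi$. Then $Q_i(X)\asymp(\e_i/\rho)^{N-2}$ for $X=y-x_i$. The same holds if $X-(y-x_i)$ satisfies the above bound on fields with $o(1)$ in place of $C$.
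\end{enumerate}
\end{Lem}

\begin{proof}
(i) Test the equation of $u_i$ with $\eta^2u_i$, where $\eta$ is a cut-off for an annulus slightly larger than $\supp\nabla\chi$. There $u_i\le C\e_i^{(N-2)/2}\rho^{2-N}$, and we get
\[
\int_{\supp\nabla\chi}\big(|\nabla u_i|^2+\rho^{-2}u_i^2+u_i^p+u_1^qu_2^q\big)\le C(\e_i/\rho)^{N-2}.
\]
Since $T_1(X)+T_2(X)=-\frac bq\int u_1^qu_2^qX\cdot\nabla\chi$, both claims follow.

(ii) Put $y=x_i+\rho z$. By \eqref{pV} and the hypothesis, along subsequences $\e_i^{-(N-2)/2}\rho^{N-2}u_i$ converges in $C^1$ on the annulus to $\gamma(|z|^{2-N}+h)$. Here $\gamma\asymp1$, and $h$ is the harmonic function produced by the other centers of $u_i$, so $h(0)\asymp1$. For the limit, $B_z$ is divergence free away from $0$. Computing its flux through small spheres, as in \cite{Li}, gives $\int\nabla\chi\cdot B_z=\frac12(N-2)^2|S^{N-1}|\gamma^2h(0)$. The term with $u_i^p$ is $O((\e_i/\rho)^N)$.
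\end{proof}

Near a center of $u_i$, the other component is far from $U_l$ because it has a dead core. The next lemma shows that $u_l$ can nevertheless be replaced by $U_l$ in the factor $\cD_Xu_l$.

\begin{Lem}\label{coup}
Let $\chi$ be the local cut-off at $x_i$, put $a=U_l(x_i)$, and suppose that $\e_i^{\frac{N-2}2}D^{2-N}\le\theta^{-1/12}a$. Then
\begin{align}
T_l(X)&=\int\chi g_l\big(\cD_XU_l+o(a)\big),\label{c1}\\
\int\chi u_1^qu_2^q&\ge c\,a^q\e_i^{N/2}|\log\theta| .\label{c2}
\end{align}
If moreover $|X|\le3sD$ and $\dv X=N+o(1)$ on $\supp\chi$, then
\begin{equation}\label{c3}
P_i(X)\le M_i(X)+C(\e_i/D)^{N-2}-c\,a^q\e_i^{N/2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $v=\Gamma((1-\chi)g_l)$, so that $u_l=V_l-v-\Gamma(\chi g_l)$. By \eqref{conf},
\[
T_l(X)=\int\chi g_l\,\cD_X(V_l-v).
\]
On $\{sD/2\le|y-x_i|\le2sD\}$ we have $U_1+U_2\le C\theta^{-1/12}a$. By \eqref{pg}, $0\le v\le\Gamma g_l=o(a)$ and $D^2g_l=o(a)$ there. In $B_{sD/2}(x_i)$ the function $v$ is harmonic. Hence $v$ and $D^2\Delta v$ are $o(a)$ in $B_{2sD}(x_i)$, and so $D\nabla v=o(a)$ on $\supp\chi$. Together with \eqref{pV} this proves \eqref{c1}.

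Consider the annulus on which $\theta^{-1/10}a\le\e_i^{(N-2)/2}|y-x_i|^{2-N}\le\theta^{-1/8}a$. Its outer radius is $o(D)$ by hypothesis. Its inner radius exceeds $\e_i$, because $a\le C\e_l^{(N-2)/2}D^{2-N}$. On it, \eqref{pV} and \eqref{pg} give $u_j\ge U_j/2$ for $j=1,2$. Thus $u_1^qu_2^q\ge ca^q\e_i^{N/2}|y-x_i|^{-N}$ there, and \eqref{c2} follows.

On $\supp\chi$ we have $D|\nabla U_l|\le CU_l$, with $C$ independent of $s$. For small $s$, the extra hypothesis therefore gives $\cD_XU_l\ge U_l$. Hence $T_l(X)\ge c\int\chi u_1^qu_2^q$. Now \eqref{c3} follows from \eqref{id}, \eqref{c2} and Lemma \ref{bdry}(i).
\end{proof}

\section{Proof of the Main Theorems}\label{sec5}

To prove Theorem \ref{th2} it remains to choose the box and the functions $S_\nu$ in Proposition \ref{fix} so that $c_1=c_2=0$. The pointwise bounds then follow from Lemma \ref{point}. We put
\[
\kappa_i(t)=\frac1pK_i(t)^{-N/2}K_i'(t)\int U_{0,1}^p .
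\]

\subsection{Separated Polygons}\label{sepa}
Here the configuration is of type I and $\chi$ is the local cut-off at $x_i$. Write $e=x_i/|x_i|$, $z=y-x_i$ and $a=U_l(x_i)$, so that $a\le C\e_l^{(N-2)/2}$. We use the conformal Killing field
\[
X_i=z+\frac1{|x_i|}\Big((e\cdot z)z-\frac12|z|^2e\Big).
\]
It is tangent to the sphere $\{|y|=|x_i|\}$, and for radial $\tK_i$ of class $C^1$,
\begin{equation}\label{XK}
X_i\cdot\nabla\tK_i=\frac{|y|^2-|x_i|^2}{2|x_i|}\,\partial_e\tK_i .
\end{equation}
Formula \eqref{mat} remains true with $X_i$ in place of $y-x_i$. So $P_i(e)=P_i(X_i)=0$ implies $c_i=0$.

On $\supp\chi$, Lemma \ref{point} gives $|\nabla u_i|\le C(U_i+a)/(\e_i+|z|)$. Hence
\begin{equation}\label{crude}
|T_i(X)|\le Ca^q\int\chi\,\frac{U_i^q+aU_i^{q-1}}{\e_i+|z|}\le Ca^q\big(\e_i^{\frac N2-1}+a\e_i\big).
\end{equation}
Together with Lemma \ref{bdry} and \eqref{pg}, this shows that
\begin{equation}\label{tr}
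P_i(e)=M_i(e)+O\big(\max_j\e_j^{N-2}\big),
\end{equation}
and that
\begin{equation}\label{di}
P_i(X_i)-M_i(X_i)\asymp\e_i^{N-2}\qquad\text{if }\e_l\le L\e_i .
\end{equation}
In \eqref{di}, $L$ is any fixed number and $k$ is large depending on $L$. The constants do not depend on $L$.

\begin{proof}[\textbf{Proof of Theorem \ref{th2} under $(\mathbb K_2)$}]
Fix a small $\delta>0$ and put $\bar\e=k^{-2/(2N-5)}$. Then $\bar\e/k=o(\bar\e^{N-2})$ and $\bar\e^{N-2}=o(1/k)$. We take
\[
t_i\in[r_i-\delta,r_i+\delta],\qquad \e_i\in[\underline\e_i,\bar\e],
\]
where $\underline\e_i>0$ will be chosen after $k$. We show that $-P_i(e)$ controls $t_i$ and that $P_i(X_i)$ controls $\e_i$.

By \eqref{tr}, $P_i(e)=k^{-1}(\kappa_i(t_i)+o(1))$. So $-P_i(e)$ controls $t_i$. Consequently $P_i(e)=0$, and $t_i\to r_i$ as $k\to\infty$. If $\e_i=\bar\e$, then $M_i(X_i)=O(\bar\e/k)$, and \eqref{di} gives $P_i(X_i)>0$.

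It remains to treat the lower ends. \emph{Fix a large $k$}, and consider any sequence of solutions with $\e_i\to0$ and $P_i(e)=0$. Constants may now depend on $k$. By \eqref{crude} and Lemma \ref{bdry}(i), $M_i(e)\to0$. The measure $\chi u_i^p\,dy$ concentrates at $x_i$ and has mass at least $c$. Hence $K_i'(t_i)\to0$, that is, $t_i\to r_i$. Put
\[
X=X_i+\lambda e,\qquad \lambda=\frac{k(t_i^2-r_i^2)}{2t_i}\to0 .
\]
Then $P_i(X_i)=P_i(X)$, and by \eqref{XK},
\begin{equation}\label{sign}
X\cdot\nabla\tK_i=\frac{|y|^2-k^2r_i^2}{2|x_i|}\,\partial_e\tK_i\le0\quad\text{on }\supp\chi .
\end{equation}

Let $i=1$. We have $P_1(X)\le M_1(X)+C\e_1^{N-2}$. This follows from \eqref{c3} if $a\ge\e_1^{(N-2)/2}$, and from \eqref{crude} and Lemma \ref{bdry}(i) otherwise. In $B_{\e_1}(x_1)$ we have $u_1^p\ge c\e_1^{-N}$, and $||y|-kr_1|\ge\e_1/4$ on a fixed fraction of this ball. By \eqref{sign} and the last condition in $(\mathbb K_2)$, it follows that $M_1(X)/\e_1^{N-2}\to-\infty$. Hence there is $\underline\e_1\in(0,\bar\e)$ such that $\e_1=\underline\e_1$ and $P_1(e)=0$ imply $P_1(X_1)<0$, for every $\e_2\in(0,\bar\e]$.

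Let $i=2$ and $\e_1\ge\underline\e_1$. Then $a$ is bounded below, and \eqref{c3} and \eqref{sign} give
\[
P_2(X_2)\le C\e_2^{N-2}-c\,\e_2^{N/2}.
\]
This is negative for small $\e_2$, because $N>4$. We choose $\underline\e_2$ accordingly. All four functions now control their parameters, so $c_1=c_2=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2} under $(\mathbb K_4)$}]
Let $\e_*=k^{-m/(N-2-m)}$, so that $(\e_*/k)^m=\e_*^{N-2}$. For a large constant $L$, take
\[
\e_i\in[\e_*/L,L\e_*],\qquad \eta_i=k(t_i-r_i)/\e_i\in[-1,1].
\]
On $\supp\chi$ we now have $|\nabla u_i|\le C_LU_i/(\e_i+|z|)$. Subtract the constant $K_i(r_i)$ from $\tK_i$ in the definition of $M_i$, and pass to the variable $z/\e_i$, with first axis along $e$. Dominated convergence gives, with constants $\gamma_i>0$,
\begin{align*}
\e_iM_i(e)&=(\e_i/k)^m\Big(\gamma_i\int|\eta_i+z_1|^m\partial_1(U_{0,1}^p)\,dz+o(1)\Big),\\
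M_i(X_i)&=(\e_i/k)^m\Big(\gamma_i\int|\eta_i+z_1|^m\dv(zU_{0,1}^p)\,dz+o(1)\Big).
\end{align*}
The first integral has the sign of $-\eta_i$, as one sees by pairing $z_1$ with $-z_1$. By \eqref{tr}, $-P_i(e)$ controls $\eta_i$, and then $\eta_i\to0$. At $\eta_i=0$ the second integral equals $-m\int|z_1|^mU_{0,1}^p<0$. Since $m<N-2$, \eqref{di} shows that $P_i(X_i)$ controls $\e_i$ if $L$ is large. Hence $c_1=c_2=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
Suppose that $K_i$ is flat at $r_i$ and that $\e_l\le L\e_i$ along a subsequence. Since $P_i=0$, \eqref{tr} and \eqref{di} give
\begin{equation}\label{contra}
|M_i(e)|\le C\e_i^{N-2},\qquad |M_i(X_i)|\ge c\,\e_i^{N-2}.
\end{equation}
Let $\mu$ be the signed measure $\frac1p\chi u_i^p\partial_e\tK_i\,dy$, so that $M_i(e)=\mu(\R^N)$. By \eqref{XK}, $|M_i(X_i)|\le C\int|z|\,d|\mu|$. Fix a small $\eta>0$, and put $\varrho=k|t_i-r_i|$ and $\varrho_0=\min\{\varrho,\eta\}$. The measure $\mu$ has one sign on $\{|z|<\varrho_0\}$. Therefore
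\[
\int|z|\,d|\mu|\le\eta|M_i(e)|+2\int_{\{|z|\ge\varrho_0\}}|z|\,d|\mu| .
\]
If $\varrho_0=\eta$, the last integral is at most $C_\eta\e_i^N$. If $\varrho_0=\varrho$, flatness gives $|\partial_e\tK_i|\le Ck^{2-N}|z|^{N-3}$ on its domain, so it is at most $C(\e_i/k)^{N-2}$. Thus $|M_i(X_i)|\le(C\eta+o(1))\e_i^{N-2}$. For small $\eta$ this contradicts \eqref{contra}.
\end{proof}

\subsection{Clusters}
Now the configuration is of type II. Under $(\mathbb K_1)$ we put $m=1$ and take $n\ge2$, to be fixed below. Under $(\mathbb K_3)$ we take $n=1$, and $|x_i|$ will be within $D$ of $kr_*$. Write $e=e_1$, $z=y-x_2$, $\Lambda=\log k$, and
\[
F=\Big(\frac Dk\Big)^m,\quad G=\frac{(\e_1\e_2)^{N/2}}{D^N},\quad A_2=\e_2^{N-2},\quad
A_1=\begin{cases}(\e_1/D)^{N-2},&n\ge2,\\ \e_1^{N-2},&n=1.\end{cases}
\]
These measure the effect of the potentials, of the coupling, and of the attraction within each component. Instead of $(D,\e_1,\e_2)$ we use the parameters
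\[
\omega_0=G/F\in[\Lambda^{-3},\Lambda^2],\qquad \omega_i=A_i/G\in[\Lambda^{-1},\Lambda^2]\quad(i=1,2).
\]
This is an invertible affine change of the logarithms. Up to factors $\Lambda^{O(1)}$, it gives
\begin{equation}\label{scales}
\begin{aligned}
&\e_1=D\e_2,\quad \e_2=D^{N/4},\quad D^{\frac{N(N-2)}4-1}=k^{-1}&&\text{if }n\ge2,\\
&\e_1=\e_2=D^{N/2},\quad D^{\frac{N(N-2)}2-m}=k^{-m}&&\text{if }n=1.
\end{aligned}
\end{equation}
Since $N\ge5$ and $m<N(N-2)/2$, we get $D\le k^{-c}$ and $k^{-C}\le\e_i\le k^{-c}D$. The quantities $F,G,A_1,A_2$ agree up to factors $\Lambda^{O(1)}$.

In both cases $|\nabla\tK_i|\le Ck^{-m}(D+|y-x_i|)^{m-1}$ on $B_s(x_2)$. Direct integration gives
\begin{equation}\label{two}
\int_{B_s(x_2)}U_1^qU_2^q\le CG\Lambda,\qquad
\int\chi u_i^p|y-x_i||\nabla\tK_i|\le CF\frac{\e_i}D\quad\text{if }n_i=1 .
\end{equation}
For the second bound, the region $|y-x_i|\ge D$ contributes at most $C\Lambda(F(\e_i/D)^N+\e_i^N)$, and $\e_i^N\le\e_i^2F\Lambda^{O(1)}$. In particular $M_i(y-x_i)=O(k^{-c}G)$ when $n_i=1$.

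\begin{Lem}\label{omega}
For $i=1,2$, the function $P_i(y-x_i)$ controls $\omega_i$.
\end{Lem}

\begin{proof}
Write $X=y-x_i$.

\emph{Case 1: $i=2$ or $n=1$.} Use the cluster cut-off $\chi$. Then $n_i=1$ and $\e_l\le\Lambda^C\e_i$. By \eqref{pg}, Lemma \ref{bdry}(ii) applies, so $Q_i(X)\asymp A_i$. It is enough to show that
\begin{equation}\label{Tb}
-CG\Lambda\le T_i(X)\le-G .
\end{equation}
Let $\chi'$ be the sum of the local cut-offs at the centers of $u_l$ in $\supp\chi$. Lemma \ref{coup} applies to each of them, with $i$ and $l$ exchanged. On $\supp(\chi-\chi')$ we have $U_l\le\Lambda^CU_i$ and $|X|\le C\sigma$, so $\cD_Xu_i=\cD_XU_i+o(U_i)$ by Lemma \ref{point}. Together these facts give
\[
T_i(X)=\int\chi g_i\big(\cD_XU_i+o(U_i)\big).
\]
The lower bound in \eqref{Tb} follows from \eqref{two}. For the upper bound, note that
\[
\cD_XU_{x_i,\e_i}=\frac{N-2}2\,\frac{\e_i^2-|X|^2}{\e_i^2+|X|^2}\,U_{x_i,\e_i},
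\]
while the other bubbles of $U_i$ contribute $O(\e_i^{(N-2)/2})$. For small $s$ we thus have $\cD_XU_i\le-cU_i$ on $\supp\chi\setminus B_{2\e_i}(x_i)$. By \eqref{c2},
\[
T_i(X)\le C\int_{B_{2\e_i}(x_i)}U_1^qU_2^q-c\int\chi'u_1^qu_2^q\le CG-cG|\log\theta|\le-G .
\]

\emph{Case 2: $i=1$ and $n\ge2$.} Use the local cut-off at $x_1$. Lemma \ref{coup} applies, with $a^q\e_1^{N/2}\asymp G$. If $\omega_1=\Lambda^{-1}$, then \eqref{c3} gives $P_1(X)\le o(G)+CG/\Lambda-cG<0$.

Let $\omega_1=\Lambda^2$. By \eqref{c1}, Lemma \ref{bdry}(i) and \eqref{two}, $|T_1(X)|\le CG\Lambda=o(A_1)$. It remains to check the hypothesis of Lemma \ref{bdry}(ii). Put $B=B_s(x_2)$. The function $\Gamma g_1-\Gamma(1_Bg_1)$ is harmonic in $B$, and on $\partial B$ it is at most $V_1\le C\e_1^{(N-2)/2}$. In $B$ we have $g_1\le C\e_1d_1^{-2}\e_2^{N/2}(\e_2+|z|)^{-N}$. Hence, on $\{sD/4\le|y-x_1|\le2sD\}$,
\[
\Gamma g_1+D^2g_1\le C\e_1\e_2^{N/2}D^{-N}\Lambda+C\e_1^{\frac{N-2}2}\le C\Big(\frac{G\Lambda}{A_1}+D^{N-2}\Big)U_1=o(U_1).
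\]
The gradient bound follows by interior estimates. Thus $Q_1(X)\asymp A_1$ and $P_1(X)>0$.
\end{proof}

For the remaining parameters we add the two identities \eqref{id}, so that the coupling terms cancel. From now on $\chi$ is the cluster cut-off. By Lemma \ref{bdry}(i),
\begin{equation}\label{sum}
S(X):=nP_1(X)+P_2(X)=\sum_{i=1}^2\big(Q_i(X)+M_i(X)\big)+O(GD^N).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{th2} under $(\mathbb K_1)$}]
By the mean value theorem there are $r_-<r_1<r_+$, so close to $r_1$ that $K_2'\ne0$ on $[r_-,r_+]$, with $K_1'(r_-)K_1'(r_+)<0$. Fix $n\ge2$ so large that $n\kappa_1+\kappa_2$ has opposite signs at $r_-$ and $r_+$. This function is a negative multiple of the derivative of $nK_1^{-(N-2)/2}+K_2^{-(N-2)/2}$. Let $\varsigma$ be the sign of $K_2'$ on $[r_-,r_+]$. We take
\[
x_1=x_2+D(\varsigma\cos\alpha\,e+\sin\alpha\,e_3),\qquad t_2\in[r_-,r_+],\qquad\alpha\in[\tfrac\pi6,\tfrac\pi3].
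\]
There are five parameters, $t_2,\alpha,\omega_0,\omega_1,\omega_2$. We apply \eqref{sum} to the fields $e$, $z$ and $\Xi=2(e\cdot z)z-|z|^2e$.

We have $Q_1(X)=O(\e_1^{N-2})=o(D^2/k)$ for all three fields, and $GD^N=o(D^2/k)$. Moreover, $Q_2(e)=O(A_2)=o(1/k)$ and $Q_2(z)\asymp A_2$. We claim that
\begin{equation}\label{QXi}
Q_2(\Xi)=O(\e_2^{N-1})=o(D^2/k).
\end{equation}
Put $f=-\Delta u_2$ and $h=\Gamma((1-\chi)f)$. By \eqref{poh} and \eqref{conf}, $Q_2(\Xi)=\int\chi f\,\cD_\Xi h+O(\e_2^N)$. Since $|f|\le C(\Phi_1+\Phi_2)$, both $h$ and $f$ are $O(\e_2^{(N-2)/2})$ on $\{s/2\le|z|\le2s\}$, and $h$ is harmonic for $|z|<s/2$. Hence $|h|+|\nabla h|\le C\e_2^{(N-2)/2}$ on $\supp\chi$, and there $|\cD_\Xi h|\le C|z|\e_2^{(N-2)/2}$. Finally,
\[
\int\chi|z||f|\le C\int\chi|z|\big(U_2^{p-1}+U_2^{q-1}U_1^q\big)\le C\e_2^{N/2}+C\e_2\e_1^{N/2}\Lambda/D\le C\e_2^{N/2}.
\]
This proves \eqref{QXi}.

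On $\supp\chi$ we have $\nabla\tK_i=k^{-1}(K_i'(t_2)e+o(1))$. The measure $u_i^p\,dy$ concentrates at the centers of $u_i$ on the scale $\e_i=o(D)$. Writing $\kappa_i=\kappa_i(t_2)$, we obtain from \eqref{sum}
\begin{align*}
S(e)&=k^{-1}\big(n\kappa_1+\kappa_2+o(1)\big),\\
S(z)&=Q_2(z)+k^{-1}D\big(n\kappa_1\varsigma\cos\alpha+o(1)\big),\\
S(\Xi)&=k^{-1}D^2\big(n\kappa_1\cos2\alpha+o(1)\big).
\end{align*}
So one of $\pm S(e)$ controls $t_2$. Then $S(e)=0$, and $n\kappa_1\varsigma=-|\kappa_2|+o(1)$ is negative and bounded away from zero. It follows that $\varsigma S(\Xi)$ controls $\alpha$, and then $\alpha\to\pi/4$. Next, $Q_2(z)\asymp\omega_0\omega_2D/k$. The product $\omega_0\omega_2$ is at most $\Lambda^{-1}$ at the lower end of the range of $\omega_0$, and at least $\Lambda$ at the upper end. So $S(z)$ controls $\omega_0$. With Lemma \ref{omega}, Proposition \ref{fix} gives a solution with
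\[
S(e)=S(z)=S(\Xi)=P_1(y-x_1)=P_2(z)=0 .
\]

It remains to show that $c_1=c_2=0$. Let $\mathbf p=P_1(e)e+P_1(e_3)e_3$. By \eqref{mat}, $|c_1|\le C\e_1|\mathbf p|$. Since $P_2(e)=-nP_1(e)$, also $|c_2|\le C\e_2|\mathbf p|$. From $P_1(z)=P_1(y-x_1)=0$ we get $(x_1-x_2)\cdot\mathbf p=0$. Furthermore,
\[
P_1(\Xi)=\Xi(x_1)\cdot\mathbf p+O(D|c_1|),\qquad P_2(\Xi)=O(\e_2|c_2|).
\]
So $S(\Xi)=0$ gives $\Xi(x_1)\cdot\mathbf p=o(D^2|\mathbf p|)$. In the plane spanned by $e$ and $e_3$, the vectors
\[
(x_1-x_2)/D=(\varsigma\cos\alpha,\sin\alpha),\qquad \Xi(x_1)/D^2=(\cos2\alpha,\varsigma\sin2\alpha)
\]
have determinant $\sin\alpha\ge\frac12$. Hence $\mathbf p=0$ and $c_1=c_2=0$. The remaining claims of (i) follow from $S(e)=0$ and \eqref{scales}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2} under $(\mathbb K_3)$}]
Take
\[
x_1=(kr_*+(1-\eta)D)e,\qquad x_2=(kr_*-\eta D)e,\qquad\eta\in[0,1].
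\]
By \eqref{two}, the region $|y-x_i|\ge\sqrt{\e_iD}$ contributes $o(F/D)$ to $M_i(e)$. In the complementary ball, $|y|=|x_i|+o(D)$. Hence, up to additive errors $o(F/D)$,
\[
-M_1(e)\asymp(1-\eta)^{m-1}F/D,\qquad M_2(e)\asymp\eta^{m-1}F/D .
\]
The other terms of $S(e)$ are $O(F\Lambda^{O(1)})=o(F/D)$. So $S(e)$ controls $\eta$. The equation $S(e)=0$ then forces $-M_1(e)\asymp F/D$. Since $z=(y-x_1)+De$, \eqref{sum} and \eqref{two} give
\[
S(z)=Q_1(z)+Q_2(z)+DM_1(e)+o(F).
\]
By Lemma \ref{bdry}(ii), $Q_1(z)+Q_2(z)\asymp\omega_0(\omega_1+\omega_2)F$. So $S(z)$ controls $\omega_0$. With Lemma \ref{omega} we obtain a solution with $S(e)=S(z)=0$ and $P_i(y-x_i)=0$ for $i=1,2$. Then $DP_1(e)=S(z)=0$, hence also $P_2(e)=0$. By \eqref{mat}, $c_1=c_2=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3} and Theorem \ref{th1}}]
Theorem \ref{th3} is Lemma \ref{dead}, and it shows that the solutions of Theorem \ref{th2} are segregated. They belong to $C_0(\R^N)$ because $0\le u_i\le2U_i$. They are not radial, since $u_i(x_i)\to\infty$ while $u_i(|x_i|e_N)\to0$. In the original variables, $\max u_{i,k}\ge c(k/\e_i)^{(N-2)/2}\to\infty$.
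\end{proof}

\appendix
\section{Basic Estimates}

\begin{proof}[Proof of Lemma \ref{basic}]
We drop the index $i$ where possible. Consider first a regular $k$-gon with side comparable to $1$. Label its vertices $x^j$, $|j|\le k/2$, so that $x^0$ is nearest to $y$. Then $|y-x^j|\asymp|y-x^0|+|j|$. The orbit $\cO$ is a union of at most $n$ such polygons, at bounded distance from one another. Summing over $j$ gives, for $\gamma>1$ and $0\le\e\le1$,
\begin{equation}\label{sums}
\sum_{x\in\cO}(\e+|y-x|)^{-\gamma}\asymp(\e+d)^{-\gamma}\min\{1+d,k\}.
\end{equation}
For one polygon this formula also appears in \cite[Lemma 3.2]{GGZ2}.

(a) The first claim is \eqref{sums} with $\gamma=N-2$. The second follows because $1+d\le w$ and $\frac4{N-2}\le\frac43$.

(b) Let $h=\sum_{x\in\cO}|y-x|^{-2}$. By \eqref{sums}, $-\Delta h=2(N-4)\sum_x|y-x|^{-4}\ge c\,d^{-2}h$. For $\varphi\in C_c^\infty(\R^N\setminus\cO)$ we have $\int|\nabla\varphi|^2\ge\int(-\Delta h/h)\varphi^2$, and such functions are dense.

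(c) By (a), $\Phi\le C\e^{-2}w^{-7/3}U$, which gives the first claim. By (a) and \eqref{sums},
\[
\Phi\le C\sum_{x\in\cO}\e^{-\frac{N+2}2}\big(1+|y-x|/\e\big)^{-N-\frac13}.
\]
The Newtonian potential of $(1+|z|)^{-N-1/3}$ is $O((1+|z|)^{2-N})$, so $\Gamma\Phi\le CU$. Finally, $\Phi\le C\e^{-(N+2)/2}w^{-N+2/3}$, and therefore
\[
\frac1k\int d^2\Phi^2\le C\int_{\R^N}(1+|z|)^{-2N+10/3}\,dz<\infty .
\]
By (b), $\|\Phi\|_*\le C$.

(d) If $w_i\le R\le\theta^{-1/2}$, then $d_l\ge cD$, and (a) gives $U_l/U_i\le C(R\theta)^{N-2}$. This proves the first claim. At a given point, let $U_j$ be the larger of $U_1,U_2$, and let $\lambda\le1$ be the ratio of the smaller to the larger. Then $U_i^{q-1}U_l^q\le\lambda^{q-1}U_j^{p-1}$. If $w_j\le\theta^{-1/2}$, the preceding bound gives $\lambda^{q-1}\le C\theta$. Otherwise $\lambda^{q-1}\le1\le\theta^{1/6}w_j^{1/3}$.
\end{proof}

\end{document}
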